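\documentclass[11pt,a4paper]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{A triangle density theorem for the signless Laplacian spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
Razborov [Combin. Probab. Comput. 17 (2008)] determined the minimum triangle density of a graph with given edge density. Ning and Zhai [European J. Combin. 110 (2023)] asked how the number of triangles is related to the signless Laplacian spectral radius $q(G)$. Zheng, Li and Fan [European J. Combin. 135 (2026)] proved that $q(G)\ge(1+s)n$ forces $\Omega_s(n^3)$ triangles. We determine the optimal constant for every $s$.
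\begin{itemize}
\item Every $n$-vertex graph with $q(G)\ge(1+s)n$ has at least $f(s)n^3/6$ triangles, where $f(s)$ is the least limiting triangle density of the graphs $K_{an}\vee(K_{pn}\cup I_{cn})$ that satisfy the same condition. The bound holds for all $n$ and is asymptotically sharp for all $0\le s<1$.
\item For $s\le24/25$, complete split graphs are extremal and $f(s)=3a^2-2a^3$, where $a=\frac12(1+s-\sqrt{1-s^2})$. For $s\ge99/100$ they are not extremal, and $f(s)=1-\frac{27}{16}(1-s)+O((1-s)^2)$.
\item Every graph with $q(G)\ge n$ has at least $\frac18n(q(G)-n)^2$ triangles, and the constant $\frac18$ is best possible.
\end{itemize}
\end{abstract}

\section{Background}

All graphs denoted by $G$ are simple and have $n$ vertices. We write $\#K_r$ for the number of copies of $K_r$ in $G$, and call $t(G)=6\,\#K_3/n^3$ the \emph{triangle density}. The edgeless graph of order $m$ is denoted by $I_m$ and the join by $\vee$. A \emph{complete split graph} is a graph of the form $K_m\vee I_{n-m}$.

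\subsection{Classical extremal graph results}

By the supersaturation theorem of Erd\H{o}s and Simonovits \cite{ES}, a graph with at least $(1-\frac1k+\varepsilon)\frac{n^2}{2}$ edges has $\Omega_{k,\varepsilon}(n^{k+1})$ copies of $K_{k+1}$. Finding the best constant proved much harder. After work of Goodman \cite{Goo} and Lov\'asz and Simonovits \cite{LS}, it was found by Razborov \cite{Raz} for $K_3$, by Nikiforov \cite{Nik} for $K_4$, and by Reiher \cite{Rei} for all cliques. In each case the minimum is attained asymptotically by a complete multipartite graph whose parts are equal, except for one that may be smaller.

\subsection{Adjacency spectral radius}

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$. Bollob\'as and Nikiforov \cite{BN} proved that $\#K_3\ge\frac{1}{12}n^2(\lambda(G)-\frac n2)$, together with similar bounds for larger cliques. Sharp counts just above the Tur\'an threshold were obtained in \cite{NZ,LFP,CL}, and Li, Feng and Peng \cite{LFP} raised the problem of finding the minimum triangle density for given $\lambda(G)/n$. When the number of edges is prescribed instead of the order, split graphs occur as asymptotically extremal examples; see Chen, Li and Tang \cite{CLT}.

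\subsection{Signless Laplacian spectral radius}

Let $q(G)$ be the largest eigenvalue of $Q(G)=D(G)+A(G)$, where $D(G)$ is the diagonal matrix of degrees. Since $q(G)\ge2\lambda(G)\ge4e(G)/n$, a lower bound on $q(G)$ is the weakest of the three hypotheses. A $K_{k+1}$-free graph satisfies $q(G)\le(1-\frac1k)2n$ for $k\ge2$ \cite{AN,HJZ}, and this remains true asymptotically for every forbidden graph of chromatic number $k+1$ \cite{ZLS}. Zheng, Li and Fan established the corresponding supersaturation theorem.

\begin{theorem}[Zheng--Li--Fan \cite{ZLF}]\label{thm-ZLF}
If $k\ge2$, $\varepsilon>0$ and $q(G)\ge(1-\frac1k+\varepsilon)2n$, then $\#K_{k+1}=\Omega_{k,\varepsilon}(n^{k+1})$.
\end{theorem}

Their proof passes to a subgraph whose order is only guaranteed to exceed $6^{-6/\varepsilon^2}n$, so the resulting constant is exponentially small in $\varepsilon^{-2}$. For $k\ge3$, Lou, Liu and Wang \cite{LLW} recently found the exact minimum number of copies of $K_{k+1}$ at the Tur\'an threshold, for large $n$.

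Triangles are exceptional, because every complete bipartite graph has $q(G)=n$. Ning and Zhai \cite{NZ} asked what relation holds between $q(G)$ and the number of triangles. Li, Lu and Peng \cite[Sec.~5]{LLP} noted that a star with one added edge has $q(G)>n$ and a single triangle, so the Erd\H{o}s--Rademacher theorem has no direct analogue. The stability theorem of \cite{ZLF} also fails for three-chromatic forbidden graphs. To our knowledge, the minimum triangle density was not known for any value of $q(G)/n$ in $(1,2)$.

\section{Main results}

\subsection{The triangle density theorem}

Let $a,p,c\ge0$ and $a+p+c=1$. Ignoring rounding, the graph $K_{an}\vee(K_{pn}\cup I_{cn})$ has triangle density $(a+p)^3+3a^2c+o(1)$. Let $\rho(a,p,c)$ be the largest eigenvalue of its limiting quotient matrix
\[
\begin{pmatrix}1+a&p&c\\ a&a+2p&0\\ a&0&a\end{pmatrix}.
\]
For $0\le s<1$, define
\begin{equation}\label{eq-f}
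f(s)=\min\big\{(a+p)^3+3a^2c:\ a,p,c\ge0,\ a+p+c=1,\ \rho(a,p,c)\ge1+s\big\}.
\end{equation}

\begin{theorem}\label{thm-main}
If $0\le s<1$ and $G$ is an $n$-vertex graph with
\[ q(G)\ge(1+s)n, \]
then $G$ contains at least $f(s)n^3/6$ triangles. For every fixed $s$, there are such graphs with $(f(s)+o(1))n^3/6$ triangles.
\end{theorem}

\noindent{\bf Remark.}
Every graph has $q(G)<2n$, and graphs with $q(G)=n$ may be triangle-free. Thus Theorem \ref{thm-main} covers the whole range of the problem.

\subsection{The extremal graphs}

\begin{theorem}\label{thm-shape}
\begin{itemize}
\item[\rm(i)] If $0\le s\le\frac{24}{25}$, then the minimum in \eqref{eq-f} is attained with $p=0$, and
\[ f(s)=3a^2-2a^3,\qquad\text{where }a=\tfrac12\big(1+s-\sqrt{1-s^2}\big). \]
\item[\rm(ii)] If $\frac{99}{100}\le s<1$, then the minimum in \eqref{eq-f} is not attained with $p=0$. Moreover,
\[ f(s)=1-\tfrac{27}{16}(1-s)+O\big((1-s)^2\big)\qquad(s\to1). \]
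\end{itemize}
\end{theorem}

\noindent{\bf Remark.}
The answer is quite different from Razborov's. The tripartite Tur\'an graph has $q(G)\sim4n/3$ and triangle density about $2/9$, whereas $f(1/3)\approx0.0995$. The extremal graphs above contain cliques of linear order, and in case (ii) they are not complete multipartite.

\medskip
The first step of our proof already gives a simple inequality.

\begin{theorem}\label{thm-simple}
If $G$ is an $n$-vertex graph with $q=q(G)\ge n$, then
\[ \#K_3\ge\frac{n(q-n)^2}{8}+\frac{(q-n)^3}{24}. \]
\end{theorem}

\noindent{\bf Remark.}
The constant $\frac18$ is optimal, since $f(s)\sim\frac34s^2$ as $s\to0$. Hence the best constant in the case $k=2$ of Theorem \ref{thm-ZLF} is asymptotic to $\varepsilon^2/2$ as $\varepsilon\to0$. For edges and for $\lambda(G)$, the dependence on $\varepsilon$ is linear.

\subsection{Application: Degree powers in graphs}

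A graph with $m\ge1$ edges satisfies $q(G)\ge\frac1m\sum_vd^2(v)$; see \cite{LL}. Theorems \ref{thm-main} and \ref{thm-simple} therefore give the following explicit form of the triangle count in \cite[Sec.~7]{ZLF}.

\begin{coro}
If $0\le s<1$ and $G$ has $n$ vertices and $m\ge1$ edges with $\sum_vd^2(v)\ge(1+s)mn$, then $\#K_3\ge f(s)n^3/6\ge s^2n^3/8$.
\end{coro}

\paragraph{Our approach.}
We rewrite $q(G)\ge(1+s)n$ as an upper bound on a cost attached to the complement of $G$. For $s\le3/5$, we weight Goodman's inequality by the Perron vector. For $3/5\le s\le24/25$, we bound the cost in terms of degrees. For larger $s$ the extremal structure changes, so we study a weighted optimizer directly. Second-order conditions show that the complement is a star, and then reduce this star to the family in \eqref{eq-f}.

Perron-weighted triangle counts have been used for the adjacency matrix, for example by Li, Liu and Ning \cite{LLN}. Our first-order conditions are of the kind used in \cite{Raz,Nik,Rei}. Shifting weight between nonadjacent vertices goes back to Zykov \cite{Zyk} and Motzkin and Straus \cite{MS}, and versions with several constraints appear in F\"uredi and Maleki \cite{FM} and Gruslys and Letzter \cite{GL}.

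\paragraph{Organization.}
Section \ref{sec-pre} introduces weighted graphs. Sections \ref{sec-low}, \ref{sec-mid} and \ref{sec-top} treat the three ranges of $s$, and Theorem \ref{thm-simple} is proved in Section \ref{sec-low}. Section \ref{sec-final} completes the proofs of Theorems \ref{thm-main} and \ref{thm-shape}. Section \ref{sec-end} lists two open problems.

\paragraph{Notation.}
We write $u_+=\max\{u,0\}$, $u_-=\max\{-u,0\}$ and $\psi(u)=3u^2-2u^3$. Note that $\psi(1-u)=1-\psi(u)$.

\section{Preliminaries}\label{sec-pre}

\subsection{Weighted complements}

A \emph{weighted graph} $H$ consists of finitely many vertices with weights $w_i\ge0$ and a symmetric matrix $(H_{ij})$ with entries in $[0,1]$. We write $\int g=\sum_iw_ig_i$ and $\ip{g}{g'}=\int gg'$. Multiple integrals are weighted sums over ordered tuples, with repetitions allowed. Vertices of weight zero are ignored. Put
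\[
h_i=\sum_jw_jH_{ij},\qquad \bar h=\int h,\qquad o_{ij}=\sum_kw_kH_{ik}H_{jk},\qquad d_{ij}=1-h_i-h_j+o_{ij},
\]
and
\begin{equation}\label{eq-beta}
\beta=3\bar h-3\int h^2+\iint H_{ij}o_{ij}.
\end{equation}
We think of $H$ as the complement of $W=1-H$. If the total weight is $1$, then $d_{ij}$ is the codegree in $W$, and inclusion--exclusion gives
\[ t:=\iiint W_{ij}W_{jk}W_{ik}=1-\beta. \]

For a vector $x$, let $z_{ij}=x_i+x_j$, $\xi=1-x$ and $(Qx)_i=\sum_jw_jH_{ij}z_{ij}$. The operator $Q$ is self-adjoint, and $0\le\ip{g}{Qg}\le2\int hg^2$. Given $s\in(0,1)$, define
\[
\Phi(x)=s\int\xi^2+\frac12\iint H_{ij}z_{ij}^2,\qquad \Gamma=\frac1s\min_x\Phi(x).
\]
We call $\Gamma$ the \emph{cost} of $H$. It is a smooth nondecreasing function of the weights and entries. Unless it is being varied, $x$ denotes the minimizer. It satisfies $(s+Q)x=s\one$, whence
\begin{equation}\label{eq-x}
s\xi_i=\sum_jw_jH_{ij}z_{ij},\qquad \Gamma=\int\xi .
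\end{equation}
A vertex whose row in $H$ is zero is called \emph{free}. Free vertices affect neither $\beta$ nor $\Gamma$.

Suppose that the total weight is $1$, and let $Jg=(\int g)\one$. Then $I+J-Q$ is the signless Laplacian operator of $W$, and we denote its largest eigenvalue by $q$. There are two basic examples.
\begin{itemize}
\item A graph $G$ is represented by $w_i=1/n$, with $H_{ij}=0$ if $ij\in E(G)$ and $H_{ij}=1$ otherwise. In particular, $H_{ii}=1$. Here $t=t(G)$ and $q=q(G)/n$.
\item Let $S(a,p,c)$ have vertices $A,P,C$ with weights $a,p,c$, where $H_{CC}=H_{CP}=H_{PC}=1$ and all other entries are zero. Here $t=(a+p)^3+3a^2c$, and $q=\rho(a,p,c)$ whenever either of these exceeds $1$.
\end{itemize}

\begin{lem}\label{lem-cost}
Suppose that the total weight is $1$. Then $q\ge1+s$ if and only if $\Gamma\le1-s$, and the same holds with strict inequalities. If $q=1+s$, then $x$ is an eigenvector for $q$ with $\int x=s$ and $0\le x\le1$.
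\end{lem}

\begin{proof}
For every vector $x$,
\[ s(1-s)-\Phi(x)=\ip{x}{(J-Q-s)x}-\Big(\int x-s\Big)^2. \]
The equivalences follow by rescaling $x$ so that $\int x=s$. A nonnegative eigenvector for $q=1+s$, scaled in this way, satisfies $(s+Q)x=s\one$. It is thus the minimizer, and \eqref{eq-x} gives $x\le1$.
\end{proof}

\begin{lem}\label{lem-edge}
Every weighted graph satisfies
\[ \Gamma\ge\iint\frac{2H_{ij}}{s+h_i+h_j}. \]
In particular, if $H_{ij}=1$ for all $i,j$ in a set of weight $m$, then $\Gamma\ge2m^2/(s+2m)$.
\end{lem}

\begin{proof}
We have $2\Phi(x)\ge\iint H_{ij}\big(z_{ij}^2+s\xi_i^2/h_i+s\xi_j^2/h_j\big)$. As $z_{ij}+\xi_i+\xi_j=2$, the Cauchy--Schwarz inequality shows that the bracket is at least $4s/(s+h_i+h_j)$. The second claim follows by monotonicity.
\end{proof}

The parameters of complete split graphs are conveniently written in terms of $y\in(0,1)$:
\begin{equation}\label{eq-y}
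s=\frac{2y}{1+y^2},\qquad a(s)=\frac{y(1+y)}{1+y^2}=\frac{1+s-\sqrt{1-s^2}}2,\qquad b(s)=1-a(s)=\frac{1-y}{1+y^2}.
\end{equation}
The values $s=3/5$ and $s=24/25$ correspond to $y=1/3$ and $y=3/4$. With $a=a(s)$ and $b=b(s)$, substitution gives
\begin{equation}\label{eq-id}
\frac{2b^2}{s+2b}=1-s,\qquad \frac{1-b}{s+b}=y,\qquad \frac{b}{s+2b}=\frac{1-y}2,\qquad \frac32(1+s)s^2=2\psi(a)+3a^2s-2a^3 .
\end{equation}
The weighted graph $S(a,0,b)$ has $\Gamma=2b^2/(s+2b)=1-s$ and $t=\psi(a)$.

\subsection{Variational formulas}

Regard $\beta$ and $\Phi$ as polynomials in $w$, $H$ and $x$, and evaluate all derivatives at the minimizer $x$. Differentiating and using \eqref{eq-x}, we obtain
\begin{align}
\beta_i&:=\frac16\frac{\partial\beta}{\partial w_i}=h_i-\frac{h_i^2}2-\sum_jw_jH_{ij}\Big(h_j-\frac{o_{ij}}2\Big),\label{eq-bi}\\
\gamma_i&:=\frac{\partial\Phi}{\partial w_i}=\sum_jw_jH_{ij}z_{ij}(1+x_j)=2s\xi_i-\sum_jw_jH_{ij}z_{ij}\xi_j .\label{eq-gi}
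\end{align}
For $i\ne j$, the derivatives of $\beta$ and $\Phi$ in the symmetric entry $H_{ij}$ are $6w_iw_jd_{ij}$ and $w_iw_jz_{ij}^2$.

Fix $\kappa>0$ and let $L=\kappa\beta/6-\Phi$. Primes denote derivatives at $\epsilon=0$ along the line $(w+\epsilon\varphi,\,x-\epsilon g)$. Since $\partial\beta_i/\partial w_j=H_{ij}d_{ij}-o_{ij}$, we have $\Phi'=\sum_i\varphi_i\gamma_i$ and
\begin{equation}\label{eq-L}
L''=\sum_{i,j}\varphi_i\varphi_j\big(H_{ij}(\kappa d_{ij}-z_{ij}^2)-\kappa o_{ij}\big)+2E(g),
\end{equation}
where
\[ E(g)=2\ip rg-\ip{g}{(s+Q)g},\qquad r=Q'x,\quad\text{that is,}\quad r_k=\sum_i\varphi_iH_{ik}z_{ik}. \]
Note that $\max E\ge\ip rg^2/\ip{g}{(s+Q)g}$ for every $g\neq0$.

Suppose now that $\sum_i\varphi_i=0$ and $\Phi'=0$, and put $\eta=\sum_i\varphi_ix_i$. Then $\sum\varphi_i\varphi_j(d_{ij}-o_{ij})=0$ and $\sum\varphi_i\varphi_jz_{ij}^2=2\eta^2$. Hence \eqref{eq-L}, \eqref{eq-x} and \eqref{eq-gi} give
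\begin{equation}\label{eq-L0}
L''=\sum_{i,j}\varphi_i\varphi_jW_{ij}(z_{ij}^2-\kappa d_{ij})-2\eta^2+2E(g),\qquad \ip r\one=-s\eta,\qquad\ip rx=s\eta .
\end{equation}

\section{Proof of Theorem \ref{thm-simple} and the range $s\le3/5$}\label{sec-low}

In this section, $H$ has total weight $1$, entries in $\{0,1\}$ and $q=1+s$, where $0<s<1$. Let $\mathcal T$ be the set of ordered triangles of $W$. Its weight is $t$.

\begin{lem}\label{lem-good}
We have $\int_{\mathcal T}(x_i+x_j+x_k)\ge\frac32(1+s)s^2$.
\end{lem}

\begin{proof}
Let $d_i=1-h_i$. The eigenvalue equation is $\sum_jw_jW_{ij}z_{ij}=qx_i$. It gives
\[ 2\int dx=\iint W_{ij}z_{ij}=qs,\qquad \iint W_{ij}z_{ij}(d_i+d_j)=2q\int dx=q^2s. \]
Since $d_{ij}\ge d_i+d_j-1$, we get
\[ \frac23\int_{\mathcal T}(x_i+x_j+x_k)=\iint W_{ij}z_{ij}d_{ij}\ge q^2s-qs=qs^2.\qedhere \]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-simple}}]
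We may assume that $q(G)=(1+s)n$ with $s>0$. Numbers in $[0,1]$ satisfy $x_i+x_j+x_k\le2+x_ix_jx_k$. Thus Lemma \ref{lem-good} yields $\frac32(1+s)s^2\le2t+s^3$, that is, $t\ge\frac34s^2+\frac14s^3$. Now multiply by $n^3/6$.
\end{proof}

\begin{lem}\label{lem-low}
If $s\le3/5$, then $t\ge\psi(a(s))$.
\end{lem}

\begin{proof}
Write $a=a(s)$. By \eqref{eq-y}, we have $s/2\le a\le\min\{s,2/5\}$ and $s\le1-a$. Put $g=(2x-1)_+$ and $\alpha=\int g$.

\smallskip\noindent{\bf Case 1.} $\alpha\le a$. We claim that every triple satisfies
\begin{equation}\label{eq-triple}
x_i+x_j+x_k\le2+\sum_{\rm cyc}g_ig_j\Big(x_k-\frac23g_k\Big).
\end{equation}
If all three coordinates are at least $1/2$, the right side exceeds the left by $\frac12(1-g_i)(1-g_j)(1-g_k)$. If $x_k<1/2$, then $g_k=0$, and \eqref{eq-triple} follows from $x_i+x_j\le\frac32+\frac12g_ig_j$.

The terms of the cyclic sum are nonnegative, so their integral over $\mathcal T$ is at most their integral over all triples. By Lemma \ref{lem-good},
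\[ \tfrac32(1+s)s^2\le2t+3\alpha^2s-2\alpha^3\le2t+3a^2s-2a^3. \]
The last identity in \eqref{eq-id} now gives $t\ge\psi(a)$.

\smallskip\noindent{\bf Case 2.} $\alpha>a$. Let $X=\{i:x_i>1/2\}$ have weight $m=a+\nu$. Then $\nu>0$ and $\int_X2\xi=m-\alpha<\nu$. For $i\in X$, let $u_i$ and $v_i$ be the weights of the $H$-neighbors of $i$ inside and outside $X$, respectively. For $j\notin X$, let $n_j$ be the weight of its $W$-neighbors in $X$.

We count the triangles with at least two vertices in $X$. An $H$-edge $ii'$ inside $X$ can be completed by a vertex of $X$ or by a common $W$-neighbor outside $X$, and these have total weight at most $1-v_i$. Therefore
\[ t\ge m^3+3\int_{j\notin X}n_j^2-3\int_Xu_i(1-v_i). \]
Using $n_j^2\ge2an_j-a^2$ and $\int_{j\notin X}n_j=m(1-m)-\int_Xv_i$, we obtain
\begin{equation}\label{eq-count}
t\ge\psi(a)+\nu\,\Xi-\int_X\big(3u_i(1-v_i)+6av_i\big),\qquad\text{where }\Xi=6a(1-a)-3a\nu+\nu^2 .
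\end{equation}
For $i\in X$, equation \eqref{eq-x} gives $s\xi_i\ge u_i+x_iv_i$. Hence $v_i\le s$ and $u_i+v_i\le\xi_i(s+v_i)$. The integrand in \eqref{eq-count} is thus at most
\[ 2\xi_i\max\Big\{3a(s+v_i),\ \tfrac32(1-v_i)(s+v_i)\Big\}, \]
and it suffices to show that this maximum is at most $\Xi$.

For the first term, use $s\le1-a$ and $v_i\le1-a-\nu$. For the second, minimizing over $\nu$ and using concavity on $s/2\le a\le2/5$ gives
\[ \Xi\ge6a-\tfrac{33}4a^2\ge\min\Big\{3s-\tfrac{33}{16}s^2,\ \tfrac{27}{25}\Big\}. \]
If $s\le1/3$, the second term is at most $3s(1-s)$, which is below this minimum. If $1/3\le s\le3/5$, it is at most $\frac38(1+s)^2$. This convex function lies below the concave minimum at $s=1/3$ and at $s=3/5$, and hence between them.
\end{proof}

\section{The range $3/5\le s\le24/25$}\label{sec-mid}

\begin{lem}\label{lem-mid}
If $3/5\le s\le24/25$ and $\Gamma\le1-s$, then $\beta\le\psi(b(s))$.
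\end{lem}

\begin{proof}
Write $b=b(s)$, $\delta=1-s$ and $\theta_{ij}=h_i+h_j$. By \eqref{eq-beta} and Lemma \ref{lem-edge},
\begin{equation}\label{eq-two}
\beta\le\iint H_{ij}\Big(3-\frac32\theta_{ij}+\min\{h_i,h_j\}\Big),\qquad \iint\frac{H_{ij}}{s+\theta_{ij}}\le\frac\delta2=\frac{b^2}{s+2b}.
\end{equation}
We may assume that $\bar h>0$.

\smallskip\noindent{\bf Case 1.} $\bar h\le b^2$. Let $\theta=\frac1{\bar h}\iint H_{ij}\theta_{ij}$. Then $\beta\le\bar h(3-\theta)$, and Jensen's inequality gives $\bar h\le\delta(s+\theta)/2$. If $\theta\ge2b$, then $\beta\le b^2(3-2b)=\psi(b)$. Otherwise $\theta<2b\le(3-s)/2$, because $y\ge1/3$, and so
\[ \beta\le\tfrac\delta2(s+\theta)(3-\theta)\le\tfrac\delta2(s+2b)(3-2b)=\psi(b). \]

\smallskip\noindent{\bf Case 2.} $\bar h=\ell^2$ with $\ell>b$. Put $\sigma=s+2\ell$ and $\mu=3y\sigma^2$. For $0\le k\le h$, let
\[ \Omega(h,k)=3-\frac32(h+k)+k-\frac{\mu}{s+h+k}. \]
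We first show that
\begin{equation}\label{eq-Omega}
\Omega(h,k)\le\Omega(\ell,\ell)\qquad\text{whenever }hk\le\ell^2 .
\end{equation}
Let $\theta=h+k$. If $\theta\le2\ell$, then $\Omega(h,k)\le3-\theta-\mu/(s+\theta)$. This increases on $[0,2\ell]$ because $\mu\ge\sigma^2$, and \eqref{eq-Omega} follows. If $\theta>2\ell$, write $\theta=2\ell+u$ with $u=\ell\omega^2/(1+\omega)$ and $\omega>0$. The condition $hk\le\ell^2$ gives $k\le\ell/(1+\omega)=\ell-u/\omega$. Therefore
\[ \Omega(h,k)-\Omega(\ell,\ell)\le u\Big(\frac{3y}{1+u/\sigma}-\frac32-\frac1\omega\Big). \]
Since $y\le3/4$, we have $3y\le9/4$ and $\ell/\sigma\ge(1-y)/2\ge1/8$. So it is enough that
\[ \frac{9/4}{1+\frac{\omega^2}{8(1+\omega)}}\le\frac32+\frac1\omega , \]
which is equivalent to $(\omega-2)^2(3\omega+2)+8\ge0$. This proves \eqref{eq-Omega}.

Assign each edge of $H$ to its endpoint of larger degree, splitting ties equally. For a vertex $i$, let $k_i$ be the weighted mean degree of the other endpoints of the edges assigned to $i$. Then $k_i\le h_i$. The remaining neighbors of $i$ have degree at least $h_i$, so $k_i$ is at most the mean degree of all neighbors of $i$, which is at most $\bar h/h_i$. Thus \eqref{eq-Omega} applies to $(h_i,k_i)$. Since $\Omega$ is concave in $k$, Jensen's inequality and \eqref{eq-two} yield
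\[ \beta\le\ell^2\,\Omega(\ell,\ell)+\frac{\mu b^2}{s+2b}=\psi(\ell)-\mu\Big(\frac{\ell^2}{s+2\ell}-\frac{b^2}{s+2b}\Big). \]
For $b\le u\le\ell$, the derivative of $\psi(u)$ divided by that of $u^2/(s+2u)$ is $3(1-u)(s+2u)^2/(s+u)$. By \eqref{eq-id}, this is at most $\mu$. Hence $\beta\le\psi(b)$.
\end{proof}

\section{The range $s>24/25$}\label{sec-top}

Throughout this section, $24/25<s<1$ and $\delta=1-s$. By Lemma \ref{lem-cost}, the number $F=1-f(s)$ is the largest value of $\beta$ among the weighted graphs $S(a,p,c)$ with $\Gamma\le\delta$. Our aim is the following result.

\begin{theorem}\label{thm-top}
If $q(G)>(1+s)n$, then $1-t(G)\le F$.
\end{theorem}

Lemma \ref{lem-edge} and \eqref{eq-id} show that, when $\Gamma\le\delta$,
\begin{equation}\label{eq-clique}
\text{a set on which $H$ is identically $1$ has weight at most }b(s)\le\min\{4/25,\ s/6\}.
\end{equation}

\begin{lem}\label{lem-example}
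We have $F>\frac{27}{16}s\delta$.
\end{lem}

\begin{proof}
Consider $S(\frac12,\frac12-c,c)$. The test vector $(1,1,\frac13)$ gives $s\Gamma\le c(12-4\delta-14c)/9$. Choose $c\in(0,\delta)$ so that the right side equals $s\delta$. Since $\beta=1-(1-c)^3-\frac34c\ge\frac94c-3c^2$, we get
\[ \frac{F}{s\delta}\ge\frac{27}{16}\cdot\frac{12-16c}{12-4\delta-14c}>\frac{27}{16}.\qedhere \]
\end{proof}

\subsection{An auxiliary extremal problem}

Let $q(G)>(1+s)n$, and let $\delta_0<\delta$ be the cost of $G$. Consider all weighted graphs on $V(G)$ with $H_{ii}=1$ for every $i$ and $\Gamma\le\delta$. \emph{The total weight is not restricted.} By \eqref{eq-clique}, they form a compact set. On this set we maximize
\[ \beta-\Psi(\Gamma),\qquad\text{where }\Psi(u)=\tfrac{27}{16}su+M(u-\delta_0)_+^3 . \]
Here $M$ is so large that the objective is negative whenever $\Gamma=\delta$. The objective vanishes at $w=0$. If the maximum is zero, then $1-t(G)\le\Psi(\delta_0)<F$ by Lemma \ref{lem-example}, and Theorem \ref{thm-top} holds for $G$.

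Assume therefore that the maximum is positive. Choose a maximizer $H$ with the fewest vertices of positive weight and, subject to this, the fewest entries in $(0,1)$. Delete its vertices of weight zero, and put
\[ \kappa=6s/\Psi'(\Gamma)\le32/9. \]
Since $\Gamma<\delta$, the triple $(w,H,x)$ is a local maximum of the $C^2$ function $\beta-\Psi(\Phi/s)$. The first- and second-order conditions read as follows.
\begin{itemize}
\item[(V)] $\kappa\beta_i=\gamma_i$ for every $i$.
\item[(E)] Let $i\ne j$. If $H_{ij}>0$, then $z_{ij}^2\le\kappa d_{ij}\le\kappa(1-h_i)$. If $H_{ij}<1$, then $z_{ij}^2\ge\kappa d_{ij}$.
\item[(S)] $L''\le0$ in every two-sided feasible direction with $\Phi'=0$. If $\Gamma\le\delta_0$, the condition $\Phi'=0$ may be dropped.
\end{itemize}
Distinct vertices $i,j$ are called \emph{adjacent} if $H_{ij}>0$.

\begin{lem}\label{lem-bounds}
Every vertex satisfies $0.24<x_i<1$ and
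\[ h_i\le\frac{s\xi_i+\delta}{1+x_i}=\frac{1-sx_i}{1+x_i}<0.621. \]
Isolated vertices have $x_i\ge3/4$. Moreover, $\bar h<0.045$.
\end{lem}

\begin{proof}
If $i$ is isolated, then $x_i=s/(s+2w_i)\ge3/4$ by \eqref{eq-clique}. Otherwise $h_i\le1$ by (E). If also $x_i\le1/4$, then \eqref{eq-x} and (E) give
\[ s\xi_i\le h_i\max\Big\{\tfrac12,\sqrt{\kappa(1-h_i)}\Big\}\le\sqrt{\tfrac{32}9}\cdot\tfrac{2}{3\sqrt3}<0.726, \]
so $x_i>0.24$. Thus $x>0.24$ everywhere, and \eqref{eq-x} gives $x<1$. Next, \eqref{eq-x} implies $s\xi_i\ge(1+x_i)h_i-\Gamma$, which is the bound on $h_i$. Finally, integrating \eqref{eq-x} gives $\bar h=s\Gamma/2+\int h\xi<1.121/25$.
\end{proof}

\begin{lem}\label{lem-01}
Every entry of $H$ is $0$ or $1$.
\end{lem}

\begin{proof}
Suppose that two different pairs have entries in $(0,1)$. Keeping $w$ and $x$ fixed, increase one entry and decrease the other so that $\Phi$ stays constant. By (E), the first-order change of $\beta$ is zero. The polynomial $\beta$ is affine in each off-diagonal entry, and its mixed derivatives in two such entries are nonpositive. Hence $\beta$ does not decrease. We can continue until an entry reaches $0$ or $1$, contrary to the choice of $H$.

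So at most one pair $ij$ is fractional. Suppose that there is one, so that $z_{ij}^2=\kappa d_{ij}$. Take $\varphi_i=1$, $\varphi_j=-1$ and $\varphi=0$ elsewhere. At the same time, change $H_{ij}$ at the rate $\tau$ for which $\Phi'=0$. We have $\partial L/\partial H_{ij}=w_iw_j(\kappa d_{ij}-z_{ij}^2)$, and the bracket stays zero when only $w$ and $H_{ij}$ are moved in this way. Hence the computation of \eqref{eq-L0} gives
\[ L''=-2\eta^2+2E(g),\qquad \ip rx=s\eta, \]
where $r=Q'x$ now includes the change of $H_{ij}$. (This change adds $\tau w_iw_jz_{ij}^2$ to both $\Phi'$ and $\ip rx$.) In particular,
\[ r_i=\eta+(W_{ij}+\tau w_j)z_{ij},\qquad r_j=\eta-(W_{ij}-\tau w_i)z_{ij}. \]
If $\eta=0$, these cannot both vanish, so $\max E>0$, contradicting (S).

Let $\eta\ne0$. The vector $r$ is supported on $U=\{k:H_{ik}+H_{jk}>0\}$, which has weight
\[ 1-d_{ij}=1-z_{ij}^2/\kappa<1-0.48^2\cdot\tfrac9{32}<s. \]
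For $g=x\one_U$, we have $(s+Q)g\le(s+Q)x=s\one$ entrywise, and so $\ip g{(s+Q)g}<s^2$. As $\ip rg=s\eta$, it follows that $\max E>\eta^2$. This again contradicts (S).
\end{proof}

\begin{lem}\label{lem-path}
Adjacent vertices have different values of $\gamma$. There is no path $ijk$ in $H$ with $\gamma_i>\gamma_j>\gamma_k$.
\end{lem}

\begin{proof}
If $i,j$ are adjacent and $\gamma_i=\gamma_j$, take $(\varphi_i,\varphi_j)=(1,-1)$. For a path as in the statement, take
\[ (\varphi_i,\varphi_j,\varphi_k)=(\gamma_j-\gamma_k,\ \gamma_k-\gamma_i,\ \gamma_i-\gamma_j). \]
Set $\varphi=0$ elsewhere. In both cases $\sum\varphi=0$ and $\Phi'=0$. The sum in \eqref{eq-L0} is nonnegative by (E), because only the pair $ik$ can contribute and $\varphi_i\varphi_k>0$.

By \eqref{eq-L0}, we have $\ip r\xi=-2s\eta$. Also $(s+Q)\xi=2h$, so $\ip\xi{(s+Q)\xi}\le2/25$. Hence $\max E\ge50s^2\eta^2$, and (S) forces $\eta=0$ and $r=0$. In the case of a path, $r_i=\eta-\varphi_kW_{ik}z_{ik}$, so $H_{ik}=1$.

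Thus $H$ is identically $1$ on the support of $\varphi$. Move along $w+\epsilon\varphi$ with $x$ fixed. The quadratic coefficient of $\Phi$ is $\eta^2=0$, so $\Phi$ is constant. Adding a free vertex of formal weight $1-\sum w_i$, we can write $\beta=1-t$, and no triangle of $W$ uses the support of $\varphi$ twice. So $\beta$ is affine in $\epsilon$, and it is constant by (V). We can therefore make a weight vanish, contrary to the choice of $H$.
\end{proof}

Call a vertex a \emph{source} if its value of $\gamma$ exceeds that of every adjacent vertex. Isolated vertices count as sources. By Lemma \ref{lem-path}, every edge of $H$ joins a source to a non-source, and every non-source is adjacent to a source.

\subsection{There is only one source}

For a source $u$, let $N_u=\{j:H_{uj}=1\}$, which contains $u$. Define
\[
D^u_j=4z_{uj}-2s-4h_j-\kappa,\qquad \Delta_u=\kappa(1-h_u)-4x_u^2-\int_{N_u}(D^u)_--\frac{h_u}{24}.
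\]
The last sum in \eqref{eq-gi} lies in $[0,2\delta]$. Hence any two vertices satisfy
\begin{equation}\label{eq-order}
\gamma_j\le\gamma_u\quad\Longrightarrow\quad x_j\ge x_u-\delta/s\ge x_u-\tfrac1{24}.
\end{equation}

\begin{lem}\label{lem-Delta}
Every source $u$ satisfies $\Delta_u>0$.
\end{lem}

\begin{proof}
In this proof, $x,\xi,h,N,D$ stand for $x_u,\xi_u,h_u,N_u,D^u$.

\smallskip\noindent{\bf Case 1.} $x\le2/3$. Then $s\xi\ge8\delta$. By Lemma \ref{lem-bounds}, the mean of $z_{uj}$ over $N$ is
\[ s\xi/h\ge\tfrac89(1+x)>2x=z_{uu}. \]
So (E), applied to a suitable $j\in N\setminus\{u\}$, gives $\kappa(1-h)\ge\frac{64}{81}(1+x)^2$. Moreover, $D_j\ge4x-\frac{14}9-4(\xi_j+h_j)$. Since $4(\Gamma+\bar h)+h/24<0.366$, we obtain
\[ \Delta_u>\tfrac{64}{81}(1+x)^2-4x^2-0.621\big(\tfrac{14}9-4x\big)_+-0.366. \]
The right side is concave in $x$. It exceeds $0.24$ at $x=0.24$ and exceeds $0.05$ at $x=2/3$. Hence $\Delta_u>0$.

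\smallskip\noindent{\bf Case 2.} $x>2/3$. By \eqref{eq-order} and Lemma \ref{lem-bounds}, we have $h\le0.216$, and every $j\in N$ has $x_j>5/8$ and $h_j<1/4$.

Let $v_j=h_j-o_{uj}$ be the weight of $\{k\notin N:H_{jk}=1\}$. If $j\in N$ and $x_j<x$, then $\gamma_j\le\gamma_u$ and \eqref{eq-gi} give
\[ 2s(x-x_j)\le\sum_{k\notin N}w_kH_{jk}(1+x_k)(1-x_k)\le v_j . \]
Thus every $j\in N$ satisfies
\[ (x+x_j)(1+x_j)\ge2x(1+x)+(1+3x)(x_j-x)\ge2x(1+x)-2v_j/s . \]
On the other hand, (V), \eqref{eq-bi} and \eqref{eq-gi} imply
\[ \kappa h\Big(1-\frac h2\Big)\ge\int_N\big((x+x_j)(1+x_j)+\kappa v_j\big). \]
This first shows that $\kappa\ge\frac{31}{24}\cdot\frac{39}{24}>2/s$. The preceding inequality then gives
\[ \kappa\ge\frac{2x(1+x)}{1-h/2}\ge\kappa_1:=x(1+x)(2+h). \]
For $j\in N$, we also have $D_j+\kappa\ge8x-4\delta/s-2s-1\ge8x-3.1$. As $h<1/2$, it follows that
\[ \Delta_u+\frac h{24}\ge\kappa_1(1-2h)+h\min\{\kappa_1,\ 8x-3.1\}-4x^2 . \]
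According to which term attains the minimum, the right side equals
\[ 2x\xi-hx(1+x)(1+h)\qquad\text{or}\qquad 2x\xi-hx(1+x)(3+2h)+h(8x-3.1). \]
By \eqref{eq-x} and \eqref{eq-order}, we have $\xi\ge h(2x-\frac1{24})$. So these two expressions are at least
\[ h(2.78x^2-1.3x)\qquad\text{and}\qquad h(0.56x^2+4.48x-3.1), \]
respectively. Both exceed $h/8$ for $x\ge2/3$, which completes the proof.
\end{proof}

\begin{lem}\label{lem-star}
The graph $H$ has exactly one source, and $\Gamma>\delta_0$.
\end{lem}

\begin{proof}
Suppose that $u$ and $v$ are distinct sources with $\gamma_u\ge\gamma_v$. They are not adjacent. Put $\alpha_u=\gamma_v$ and $\alpha_v=\gamma_u$, so that $0<\alpha_u\le\alpha_v$. Take $\varphi_u=\alpha_u$, $\varphi_v=-\alpha_v$ and $\varphi=0$ elsewhere. Then $\Phi'=0$. Choose $g=\alpha_u\one_{N_u}-\alpha_v\one_{N_v}$. We have $\sum\varphi_i\varphi_jo_{ij}=\int g^2$ and $\ip g{Qg}\le2\int hg^2$, so \eqref{eq-L} gives
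\[ L''\ge\sum_{i\in\{u,v\}}\alpha_i^2\big(\kappa(1-h_i)-4x_i^2\big)+\int g\,\big(\alpha_u\one_{N_u}D^u-\alpha_v\one_{N_v}D^v\big). \]
The integrand is $\alpha_u^2D^u$ on $N_u\setminus N_v$ and $\alpha_v^2D^v$ on $N_v\setminus N_u$. On $N_u\cap N_v$, it equals
\[ (\alpha_v-\alpha_u)^2D^v+4\alpha_u(\alpha_v-\alpha_u)(x_v-x_u), \]
which is at least $-\alpha_v^2\big((D^v)_-+\frac1{24}\big)$ by \eqref{eq-order}. Therefore $L''\ge\alpha_u^2\Delta_u+\alpha_v^2\Delta_v>0$, contradicting (S).

For the unique source $u$, the same computation with $\alpha_u=1$ and $\alpha_v=0$ gives $L''\ge\Delta_u>0$. The second part of (S) now shows that $\Gamma>\delta_0$.
\end{proof}

Thus, apart from its loops, $H$ is a star, possibly without leaves. Its total weight is the degree of its center, which is less than $1$. Since $G$ was a competitor and $\Psi(\Gamma)>\Psi(\delta_0)$, we have
\begin{equation}\label{eq-better}
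\beta(H)\ge1-t(G).
\end{equation}

\subsection{Optimizing a star}

For nonnegative $a,p,m,c$ with sum $1$, let $S(a,p,m,c)$ have vertices $A,P,B,C$ with these weights. Its entries are $1$ on the pairs $CC$, $CP$, $CB$ and $BB$, and $0$ elsewhere. It satisfies
\begin{equation}\label{eq-beta4}
\beta=1-(1-c)^3-3ca^2+m^2\big(3(1-c)-2m\big).
\end{equation}

\begin{lem}\label{lem-merge}
Some $S(a,p,m,c)$ has the same cost as $H$ and satisfies $\beta\ge\beta(H)$.
\end{lem}

\begin{proof}
Let the center of $H$ have weight $c$ and the leaves have weights $m_1,\dots,m_k$. Put $a=1-c-\sum m_j$ and $\sigma=s+c$. Then $\beta(H)$ is given by \eqref{eq-beta4} with the last term summed over the leaves. If the center has coordinate $x$, then after optimizing the coordinate of leaf $j$, its contribution to $\Phi$ is
\[ m_j\Big(s+cx^2-\frac{(s-cx)^2}{\sigma}\Big)+\frac{(s-cx)^2}{\sigma}\cdot\frac{2m_j^2}{\sigma+2m_j}. \]
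A leaf without a loop contributes only the first term. Choose $m\ge0$ with
\[ \frac{m^2}{\sigma+2m}=\sum_j\frac{m_j^2}{\sigma+2m_j}. \]
Then $m_j\le m\le\sum_im_i$ for every $j$. With $p=\sum m_j-m$, the weighted graph $S(a,p,m,c)$ has the same cost as $H$. By \eqref{eq-clique}, we have $c+m\le4/25$, so $(3(1-c)-2u)(\sigma+2u)$ increases for $0\le u\le m$. Hence $\beta$ has not decreased.
\end{proof}

\begin{lem}\label{lem-four}
If $S(a,p,m,c)$ has $\Gamma\le\delta$, then $\beta\le F$.
\end{lem}

\begin{proof}
Take such a weighted graph with $\beta$ as large as possible. If $pmc=0$, then merging vertices with equal rows turns it into some $S(a',p',c')$, and we are done. Suppose that $p,m,c>0$.

Moving weight from $P$ to $B$ increases $\beta$ at a positive rate, so $\Gamma=\delta$. If $a=0$, then moving weight $\epsilon$ from $P$ to $A$ lowers $\Gamma$ by $\Omega(\epsilon)$ and $\beta$ by only $3c\epsilon^2$. The saving can then be used to move weight from $P$ to $B$, which improves $\beta$. Hence $a>0$.

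We therefore have an interior maximum of $\beta$ in the variables $p,m,c,x$ subject to $\Phi=s\delta$. Both $\beta_P$ and $\gamma_P$ are positive. By the Lagrange conditions (see \cite[Ch.~12]{NW}), there is $\kappa>0$ such that $\kappa\beta_i=\gamma_i$ for $i\in\{P,B,C\}$, and $L''\le0$ whenever $\Phi'=0$. We construct a direction that violates this.

Write $\sigma=s+c$, $u=x_P$, $v=x_B$, $z=u+v$ and $\varepsilon=u-v$. By \eqref{eq-x},
\[ \sigma u=s-cx_C=(\sigma+2m)v>0. \]
Together with \eqref{eq-clique}, this gives
\[ \sigma\varepsilon=2mv,\qquad\frac m{\sigma+m}=\frac\varepsilon z,\qquad0<\varepsilon\le\frac u4,\qquad\frac{c(1+x_C)}\sigma=1-u. \]
From \eqref{eq-beta4} and \eqref{eq-gi},
\[ \beta_B-\beta_P=m(a+p),\qquad\beta_C-\beta_B=p\Big(a+\frac p2\Big),\qquad\gamma_B-\gamma_P=2mv(1+v)-c\varepsilon(1+x_C)=2mvz. \]
Thus $\kappa(a+p)=2vz$. Put $Z=2vz-\kappa p/2$, and define
\[ \varphi_C=\gamma_B-\gamma_P=\sigma\varepsilon z,\qquad\varphi_P=\gamma_C-\gamma_B=pZ,\qquad\varphi_B=-\varphi_C-\varphi_P,\qquad\varphi_A=0. \]
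Then $\sum\varphi=0$ and $\Phi'=0$, so \eqref{eq-L0} applies. Only the pairs $PP$ and $PB$ contribute to its sum. We have $z_{PB}^2-\kappa d_{PB}=z^2-2vz=\varepsilon z$ and
\[ R:=z_{PP}^2-\kappa d_{PP}=4u^2-\kappa(a+p+m)=2\varepsilon(3u-\varepsilon)-\frac{\sigma\varepsilon z}{a+p}. \]
By \eqref{eq-clique}, we have $\sigma\le2(a+p)$. Since $z=2u-\varepsilon$, it follows that $R-8\varepsilon^2\ge2\varepsilon(u-4\varepsilon)\ge0$.

Let $\tilde r=\eta\one-r$, so that $\tilde r_P=\varepsilon\varphi_P-z\varphi_C$ and $\tilde r_B=z\varphi_P$. By Lemma \ref{lem-cost} and \eqref{eq-L0}, we have $(s+Q-J)x=0$ and $\ip{\tilde r}x=0$. Given $\tilde g$, choose $g=\tau x-\tilde g$ with $\tau$ such that $\int g=\eta$. Then
\[ E(g)-\eta^2=2\ip{\tilde r}{\tilde g}-\ip{\tilde g}{(s+Q-J)\tilde g}. \]
Take $\tilde g_A=\tilde g_C=0$, $\tilde g_P=-\varepsilon z^2$ and $\tilde g_B=z\varphi_P/(\sigma+m)$. The last inner product equals
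\[ p(\sigma-p)\tilde g_P^2+m(\sigma+m)\tilde g_B^2-2pm\,\tilde g_P\tilde g_B, \]
and therefore
\[ E(g)-\eta^2=\varepsilon z\varphi_P^2+p\varepsilon^2\big(\sigma z^4-4pZz^2+pz^4\big). \]
Substituting in \eqref{eq-L0}, we find
\begin{align*}
L''&=R\varphi_P^2-2\varepsilon z\varphi_P(\varphi_P+\varphi_C)+2\big(E(g)-\eta^2\big)\\
&=p^2Z^2(R-8\varepsilon^2)+2p\sigma\varepsilon^2z^2(z^2-Z)+2p^2\varepsilon^2(z^2-2Z)^2 .
\end{align*}
Since $z^2-Z=\varepsilon z+\kappa p/2>0$, we get $L''>0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-top}}]
Combine \eqref{eq-better} with Lemmas \ref{lem-merge} and \ref{lem-four}.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-shape}}\label{sec-final}

\begin{proof}[{\bf Proof of Theorem \ref{thm-shape}}]
(i) The case $s=0$ is given by $(a,p,c)=(0,0,1)$. Let $0<s\le24/25$. Since $\psi(a(s))$ increases with $s$, Lemmas \ref{lem-cost}, \ref{lem-low} and \ref{lem-mid} show that
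\begin{equation}\label{eq-all}
t\ge\psi(a(s))
\end{equation}
for every weighted graph with total weight $1$, entries in $\{0,1\}$ and $q\ge1+s$. This applies to each $S(a,p,c)$ in \eqref{eq-f}, and equality holds for $S(a(s),0,b(s))$.

(ii) Let $\delta=1-s\le1/100$, so that $b=b(s)<0.08$. If $S(a,0,c)$ has $\Gamma\le\delta$, then $c\le b$, and so
\[ \beta\le\psi(b)=\delta\Big(\frac{3s}2+b(3-s-2b)\Big)<\frac{27}{16}s\delta . \]
By Lemma \ref{lem-example}, it is not optimal.

Now let $S(a,p,c)$ be optimal. Lemma \ref{lem-edge} gives $\bar h\le\delta(s+2(c+p))/2$. If $c+p\le1/20$, then $\beta\le3\bar h\le1.65\delta$, contrary to Lemma \ref{lem-example}. Hence $c+p>1/20$, and $c\le20\bar h\le30\delta$. For $\theta\ge0$, we have $3-\frac32\theta\le\frac{27}{8(s+\theta)}$. So \eqref{eq-beta} and Lemma \ref{lem-edge} yield
\[ F=\iint H_{ij}\Big(3-\frac32(h_i+h_j)\Big)+c^3+3c^2p\le\frac{27}{16}\delta+O(\delta^2). \]
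Lemma \ref{lem-example} gives the matching lower bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
The case $s=0$ is clear from complete bipartite graphs. For $0<s\le24/25$, the lower bound is \eqref{eq-all}. If $s>24/25$, then Theorem \ref{thm-top} gives $t(G)\ge f(s')$ for all $s'\in(24/25,s)$. The function $f$ is lower semicontinuous, because $\rho$ is continuous on a compact simplex. Hence $t(G)\ge f(s)$.

For sharpness, let $(a,p,c)$ attain the minimum in \eqref{eq-f}. Then $c>0$, since $f(s)\le\psi(a(s))<1$. Moving a small weight $\epsilon$ from $C$ to $A$ strictly lowers $\Gamma$, so $\rho(a+\epsilon,p,c-\epsilon)>1+s$. For large $n$, the corresponding graph satisfies $q(G)\ge(1+s)n$ and has triangle density $f(s)+O(\epsilon)+o(1)$. Let $\epsilon$ tend to zero slowly with $n$.
\end{proof}

\section{Concluding remarks}\label{sec-end}

Table \ref{tab} compares our results with those for the number of edges.

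\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & $e(G)\ge(1+s)n^2/4$ & $q(G)\ge(1+s)n$\\
\midrule
Supersaturation & \cite{ES} & \cite{ZLF}\\
Minimum triangle density & \cite{Raz} & Theorem \ref{thm-main}\\
Order as $s\to0$ & $s$ & $s^2$\\
An extremal family & complete multipartite & $K_{an}\vee(K_{pn}\cup I_{cn})$\\
\bottomrule
\end{tabular}
\caption{Triangle counts under the two conditions.}\label{tab}
\end{table}

\subsection{The change of extremal graph}

For $s>24/25$, Theorem \ref{thm-main} gives the answer as the explicit minimum \eqref{eq-f}, which we have not evaluated in closed form. A rough numerical comparison suggests that the minimizer jumps once, near $s=0.977$, from $p=0$ to a triple with $a$ slightly above $1/2$.

\begin{problem}
Is there a single $s_0\in[0.96,0.99)$ such that complete split graphs are asymptotically extremal exactly when $s\le s_0$?
\end{problem}

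\subsection{Counting copies of $K_4$}

Tur\'an graphs are not always extremal for $K_4$ either. Join a clique to a complete tripartite graph whose parts have size $(1+\sqrt7)n/12$. The resulting $n$-vertex graph has $q(G)\sim3n/2$ and $24\,\#K_4/n^4\approx0.088$. The four-partite Tur\'an graph has asymptotically the same value of $q(G)$, but its density is $3/32\approx0.094$.

\begin{problem}
Determine the minimum $K_4$-density of graphs with $q(G)\ge(1+s)n$. Is it always attained by the join of a clique and a Tur\'an graph with at most three parts?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AN} N.M.M. de Abreu, V. Nikiforov, Maxima of the $Q$-index: graphs with bounded clique number, arXiv:1308.1653.

\bibitem{BN} B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius, J. Combin. Theory Ser. B 97 (2007) 859--865.

\bibitem{CL} H. Chen, Y. Li, Optimal spectral supersaturation for cliques and odd cycles, (2026), arXiv:2610.06038.

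\bibitem{CLT} H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, (2026), arXiv:2607.16746.

\bibitem{ES} P. Erd\H{o}s, M. Simonovits, Supersaturated graphs and hypergraphs, Combinatorica 3 (1983) 181--192.

\bibitem{FM} Z. F\"uredi, Z. Maleki, The minimum number of triangular edges and a symmetrization method for multiple graphs, arXiv:1411.0771.

\bibitem{Goo} A.W. Goodman, On sets of acquaintances and strangers at any party, Amer. Math. Monthly 66 (1959) 778--783.

\bibitem{GL} V. Gruslys, S. Letzter, Minimising the number of triangular edges, arXiv:1605.00528.

\bibitem{HJZ} B. He, Y.-L. Jin, X.-D. Zhang, Sharp bounds for the signless Laplacian spectral radius in terms of clique number, Linear Algebra Appl. 438 (2013) 3851--3861.

\bibitem{LFP} Y. Li, L. Feng, Y. Peng, A spectral Lov\'asz--Simonovits theorem, (2024), arXiv:2408.01709.

\bibitem{LLN} Y. Li, L. Liu, B. Ning, The spectral Erd\H{o}s book theorem: sharp bounds and stability, (2026), arXiv:2609.20225.

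\bibitem{LLP} Y. Li, L. Lu, Y. Peng, A spectral Erd\H{o}s--Rademacher theorem, Adv. in Appl. Math. 158 (2024), No. 102720.

\bibitem{LL} M. Liu, B. Liu, New sharp upper bounds for the first Zagreb index, MATCH Commun. Math. Comput. Chem. 62 (2009) 689--698.

\bibitem{LLW} Z. Lou, N. Liu, J. Wang, Signless Laplacian supersaturation for color-critical graphs, arXiv:2612.47791.

\bibitem{LS} L. Lov\'asz, M. Simonovits, On the number of complete subgraphs of a graph II, in: Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, pp. 459--495.

\bibitem{MS} T.S. Motzkin, E.G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, Canad. J. Math. 17 (1965) 533--540.

\bibitem{Nik} V. Nikiforov, The number of cliques in graphs of given order and size, Trans. Amer. Math. Soc. 363 (2011) 1599--1618.

\bibitem{NZ} B. Ning, M. Zhai, Counting substructures and eigenvalues I: Triangles, European J. Combin. 110 (2023), No. 103685.

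\bibitem{NW} J. Nocedal, S.J. Wright, Numerical Optimization, 2nd ed., Springer, New York, 2006.

\bibitem{Raz} A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008) 603--618.

\bibitem{Rei} C. Reiher, The clique density theorem, Ann. of Math. 184 (2016) 683--707.

\bibitem{ZLS} J. Zheng, H. Li, L. Su, A signless Laplacian spectral Erd\H{o}s--Stone--Simonovits theorem, Discrete Math. 349 (2026), No. 114665.

\bibitem{ZLF} J. Zheng, Y. Li, Y.-Z. Fan, Some Tur\'an-type results for the signless Laplacian spectral radius, European J. Combin. 135 (2026), No. 104373.

\bibitem{Zyk} A.A. Zykov, On some properties of linear complexes, Mat. Sbornik N.S. 24 (66) (1949) 163--188.
\end{thebibliography}
\end{document}
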